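\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sk}{\mathbb{S}^\kappa}

\begin{document}

\title[Grothendieck $C(K)$ spaces of small density]{On Grothendieck $C(K)$
spaces of small density: a proof by random selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brech's theorem that, in the side-by-side Sacks
extension, the ground-model subsets of $\N$ form a Boolean algebra with the
Grothendieck property. Thus a Grothendieck $C(K)$ space can have density
$\omega_1<\cc$. The recursive constructions with names for measures used in
earlier proofs are replaced by the computation of one expected value. The
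forcing enters the argument only through two standard consequences of the
Sacks property.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an infinite compact Hausdorff space. The Banach space $C(K)$ of
real continuous functions on $K$ is a Grothendieck space if weak$^*$ and weak
convergence agree for sequences in $C(K)^*$. The classical example is
$l_\infty$, whose density is the continuum $\cc$, and under Martin's axiom no
example has smaller density (see \cite{HLO} and the introduction of
\cite{Brech}). The aim of this note is to give a simple proof of the following
result of Brech \cite{Brech}, stated in full as Theorem \ref{main}:
\[
\begin{array}{c}
\textit{After adding many Sacks reals side by side to a model $V$ of CH,}\\
\textit{the Stone space $K$ of $\wp(\N)\cap V$ gives a Grothendieck}\\
\textit{space $C(K)$ of density $\omega_1<\cc$.}
\end{array}
\]

The difficulty is the following. A failure of the Grothendieck property yields
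measures $\mu_k$ and pairwise disjoint sets $A_k\in\wp(\N)\cap V$ with
$|\mu_k(A_k)|$ bounded away from zero. One would like to test the measures on
a union of infinitely many $A_k$. But the sequence $(A_k)$ need not lie in
$V$, so such unions need not belong to the algebra.

Brech, building on the work of Just and Koszmider \cite{JK}, overcomes this by
a fusion argument. Each step of it controls the values of names for measures
on all branches of a finite level of a condition. Sobota and Zdomskyy
\cite{SZ} gave a second proof, which applies to all proper forcings that have
the Laver property and keep the ground-model reals nonmeager, and which also
yields the Nikodym property (not treated here). Their proof is the closest to
ours. They approximate $(A_k)$ by ground-model finite blocks which are correct
infinitely often, and select one index from each block. To make the selection
possible they build a tree of forcing conditions carrying names for infinite
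sets and several systems of exceptional indices
\cite[Section 3]{SZ}. For recent work on $C(K)$ spaces in Brech's model, see
\cite{MSZ}.

We keep the blocks and the selection from \cite{SZ}. Our observation is that
no preparation is needed: the blocks can be guessed without looking at the
measures, and then a \emph{random} selection works with probability at least
$1/2$. Since the ground-model reals have full outer measure, some selection in
$V$ works. In particular, no name for a measure appears in the proof.

The other ingredients are known. The reduction to disjoint sets is the one used
in \cite{Brech} and \cite{SZ}. Both papers also use uncountable almost disjoint
families as we do in Lemma \ref{tails}, an idea which Brech traces to Rosenthal
\cite{Rosenthal}. Lemmas \ref{sacks} and \ref{two} are standard (compare
\cite[Chapter 2]{BJ}), and we prove them for completeness. Choosing indices at
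random to make the off-diagonal part of a matrix small is a familiar device in
finite dimensions; see for instance \cite{BT}. Non-null sets also enter the
work of Brian and Dow \cite{BD} on small compact spaces without convergent
sequences.

The proof gives the Grothendieck property of $\wp(\N)\cap V$ in every generic
extension satisfying conclusions (a) and (b) of Lemma \ref{two}. Neither of
them is enough alone: (a) holds after adding a Cohen real, (b) holds after
adding a random real, and in both cases the Grothendieck property fails
\cite[Theorem 1.1]{SZreal}.

Throughout, $\N=\{0,1,\dots\}$, $\Sk$ is the countable support product of
$\kappa$ Sacks forcings, $G$ is $\Sk$-generic over $V$, and
$\B=\wp(\N)\cap V$. We work in $V[G]$ unless we say otherwise. A measure on
$\B$ is a bounded, finitely additive, real-valued function $\mu$; its variation
is $|\mu|$, and $\Vert\mu\Vert=|\mu|(\N)$. Unions of elements of $\B$ are always
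taken in $\wp(\N)$, so the union of a sequence which lies in $V$ belongs to
$\B$.

The forcing notation is that of \cite{Baumgartner} and is needed only for Lemma
\ref{sacks}. For $s\in\Sk$, a finite $F\subseteq\operatorname{dom}(s)$ and
$n\in\N$, the set $l(F,n,s)$ consists of the $2^{n|F|}$ ways $\sigma$ of
choosing a node in the $n$th forking level of $s(\alpha)$ for each
$\alpha\in F$. The condition $s|\sigma$ is obtained by restricting these trees
to the chosen nodes, and $t\leq_{F,n}s$ means that $t\leq s$ and
$l(F,n,t)=l(F,n,s)$. We use three basic facts from
\cite[Section 1]{Baumgartner}.
\begin{itemize}
\item[(F1)] If $D$ is open and dense below $s$, there is $t\leq_{F,n}s$ with
$t|\sigma\in D$ for all $\sigma\in l(F,n,t)$.
\item[(F2)] A statement forced by $t|\sigma$ for all $\sigma\in l(F,n,t)$ is
forced by $t$.
\item[(F3)] If $s_{n+1}\leq_{F_n,n}s_n$ for all $n$, and the finite sets $F_n$
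increase to $\bigcup_n\operatorname{dom}(s_n)$, then the $s_n$ have a common
lower bound.
\end{itemize}

Section 2 contains three lemmas and the random selection argument. In Section 3
we deduce the theorem.

\section{Some combinatorial facts}

We begin with the Sacks property.

\begin{lema}\label{sacks}
Let $R\in V$ and let $f:\N\to R$ belong to $V[G]$. There is a sequence
$(S_n)\in V$ such that $f(n)\in S_n\subseteq R$ and $|S_n|\leq 2^{n^2}$ for all
$n$.
\end{lema}

\begin{proof}
Work in $V$, and let $s_0$ force that $\dot f:\N\to\check R$. By (F1), choose
successively $s_{n+1}\leq_{F_n,n}s_n$ so that $s_{n+1}|\sigma$ decides
$\dot f(n)$ for each $\sigma\in l(F_n,n,s_{n+1})$, and let $S_n$ be the set of
values so decided. The usual bookkeeping makes the $F_n$ increase to
$\bigcup_n\operatorname{dom}(s_n)$ with $|F_n|\leq n$. Then
$|S_n|\leq 2^{n^2}$, and by (F2) and (F3) some condition below $s_0$ forces
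that $\dot f(n)\in\check S_n$ for all $n$. The lemma follows by density.
\end{proof}

\begin{lema}\label{two}
The following hold in $V[G]$.
\begin{enumerate}
\item[(a)] If $R\in V$ and $f:\N\to R$, there is $g:\N\to R$ in $V$ such that
$g(n)=f(n)$ for infinitely many $n$.
\item[(b)] Let $(I_n)\in V$ be a sequence of nonempty finite sets, and let $P$
be the product of the uniform probabilities on $\Omega=\prod_n I_n$. Then every
Borel set $E\subseteq\Omega$ with $P(E)>0$ contains a point of $V$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Split $\N$ into consecutive intervals $J_n$ with $|J_n|=2^{n^2}$, and apply
Lemma \ref{sacks} to $n\mapsto f|_{J_n}$. We may assume that $S_n$ consists of
functions from $J_n$ to $R$. In $V$, list $S_n$ as $(u_i)_{i\in J_n}$, allowing
repetitions, and put $g(i)=u_i(i)$. Each $J_n$ contains an $i$ with
$u_i=f|_{J_n}$, and for this $i$ we have $g(i)=f(i)$.

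(b) By regularity we may assume that $E$ is closed. Fix a rational $\delta$
with $0<\delta<P(E)$, and put $\delta_n=\delta\, 2^{-n^2-n-1}$. Write
$\Omega\setminus E$ as an increasing union of clopen sets $U_n$. Passing to a
subsequence, we have $P(U_{n+1}\setminus U_n)\leq\delta_n$ for all $n$. Clopen
sets have finite codes, so Lemma \ref{sacks} applies to
$n\mapsto U_{n+1}\setminus U_n$. Delete from $S_n$ the clopen sets of measure
greater than $\delta_n$. The family $\{U_0\}\cup\bigcup_n S_n$ is coded in $V$,
it covers $\Omega\setminus E$, and the measures of its members add up to at
most
\[
P(U_0)+\sum_n 2^{n^2}\delta_n\leq 1-P(E)+\delta<1.
\]
So in $V$ there is a point lying in none of its members. This point is in $E$.
\end{proof}

The rest of this section uses nothing about $V[G]$ except Lemma \ref{two}. The
next lemma makes up for the lack of countable additivity.

\begin{lema}\label{tails}
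Let $(D_n)\in V$ be a sequence of pairwise disjoint subsets of $\N$, let
$\lambda$ be a nonnegative measure on $\B$, and let $Z\subseteq\N$ be infinite.
There is $X\in\wp(\N)\cap V$ such that $X\cap Z$ is infinite and
\[
\lim_{m\to\infty}\lambda\Big(\bigcup_{n\in X,\ n\geq m}D_n\Big)=0.
\]
\end{lema}

\begin{proof}
Apply Lemma \ref{two}(a) to the function sending $l$ to the set of the first
$2^{l+1}$ elements of $Z$. We get $g\in V$ with $g(l)\subseteq Z$ for
infinitely many $l$, and we may assume that every $g(l)$ is a set of $2^{l+1}$
natural numbers. There are fewer than $2^{l+1}$ binary strings of length at
most $l$. So in $V$ we can choose, in order of length, distinct numbers
$n_t\in g(|t|)$ for all finite binary strings $t$. The sets
\[
X_z=\{n_{z|l}:l\in\N\},\qquad z\in 2^{\N}\cap V,
\]
belong to $V$, have pairwise finite intersections, and meet $Z$ in infinite
sets.

Let $r_z\geq0$ be the limit in the statement for $X=X_z$; it exists by
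monotonicity. For finitely many distinct $z$, the corresponding unions are
pairwise disjoint when $m$ is large, so the sum of these $r_z$ is at most
$\lambda(\N)$. Hence only countably many $r_z$ are positive. But
$2^{\N}\cap V$ is uncountable, since it is not null by Lemma \ref{two}(b).
Therefore $r_z=0$ for some $z$.
\end{proof}

\begin{prop}\label{key}
Let $\varepsilon>0$, let $(\mu_k)$ be a sequence of measures on $\B$ with
$\Vert\mu_k\Vert\leq1$, and let $(A_k)$ be a sequence of pairwise disjoint
elements of $\B$ with $|\mu_k(A_k)|>2\varepsilon$ for all $k$. Then there is
$a\in\B$ such that $|\mu_k(a)|>\varepsilon$ for infinitely many $k$.
\end{prop}

\begin{proof}
Fix a partition $(I_n)\in V$ of $\N$ into finite intervals with
$\sum_n 1/|I_n|\leq\varepsilon/2$. Lemma \ref{two}(a), applied to
$n\mapsto(A_k)_{k\in I_n}$, gives a sequence $(B_k)\in V$ of subsets of $\N$
such that
\[
Y=\{n: B_k=A_k\text{ for all }k\in I_n\}
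\]
is infinite. We may assume that each block $(B_k)_{k\in I_n}$ is pairwise
disjoint: a block which is not has $n\notin Y$, and in $V$ we replace the terms
of all such blocks by $\emptyset$. Consequently
\begin{equation}\label{block}
\sum_{j\in I_l}|\mu_k|(B_j)\leq1\qquad\text{for all }k,l\in\N.
\end{equation}

Now let $x\in\prod_n I_n$ be random, with the distribution $P$ of Lemma
\ref{two}(b), and put
\[
f_n(x)=\sum_{l\neq n}|\mu_{x(n)}|(B_{x(l)}).
\]
For $l\neq n$ the coordinates $x(n)$ and $x(l)$ are independent, so
\eqref{block} gives
\[
\int f_n\,dP=\sum_{l\neq n}\frac{1}{|I_n|\,|I_l|}
\sum_{k\in I_n}\sum_{j\in I_l}|\mu_k|(B_j)
\leq\sum_{l\neq n}\frac1{|I_l|}\leq\frac{\varepsilon}{2}.
\]
By Markov's inequality, $P(f_n<\varepsilon)\geq1/2$ for every $n$. Hence the
Borel set
\[
\bigcap_m\ \bigcup_{n\in Y,\ n\geq m}\{f_n<\varepsilon\}
\]
has measure at least $1/2$, and by Lemma \ref{two}(b) it contains a point
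$x\in V$. Fix this $x$. The set $Z=\{n\in Y:f_n(x)<\varepsilon\}$ is infinite.

Write $\nu_n=\mu_{x(n)}$, $b_n=B_{x(n)}$ and
$D_n=b_n\setminus\bigcup_{l<n}b_l$. The sequence $(D_n)$ is pairwise disjoint,
and it lies in $V$ because $x$ and $(B_k)$ do. Let $X$ be given by Lemma
\ref{tails} for $(D_n)$, $\lambda=\sum_n2^{-n}|\nu_n|$ and $Z$. The sets
\[
a=\bigcup_{n\in X}D_n\qquad\text{and}\qquad
T_m=\bigcup_{n\in X,\ n\geq m}D_n
\]
belong to $\B$, and $\lambda(T_m)\to0$.

Let $n\in X\cap Z$ and $m>n$. Since $D_n\subseteq a\cap b_n$, we have
\[
a\mathbin{\triangle}b_n\subseteq T_m\cup\bigcup_{l<m,\ l\neq n}b_l,
\]
and so $|\nu_n|(a\mathbin{\triangle}b_n)\leq2^n\lambda(T_m)+f_n(x)$. Letting
$m\to\infty$, we get $|\nu_n|(a\mathbin{\triangle}b_n)\leq f_n(x)<\varepsilon$.
Moreover $b_n=A_{x(n)}$, because $n\in Y$. Therefore
\[
|\mu_{x(n)}(a)|\geq|\nu_n(b_n)|-|\nu_n|(a\mathbin{\triangle}b_n)
>2\varepsilon-\varepsilon=\varepsilon.
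\]
As $X\cap Z$ is infinite and $x$ is injective, the proof is complete.
\end{proof}

\section{The proof of Brech's theorem}

It remains to combine Proposition \ref{key} with the Dieudonn\'e--Grothendieck
theorem \cite[Theorem VII.14]{Diestel}: a bounded set $M$ of Radon measures on
a compact Hausdorff space is relatively weakly compact if and only if
$\sup_{\mu\in M}|\mu(U_j)|\to0$ for every sequence $(U_j)$ of pairwise disjoint
open sets.

\begin{teo}[Brech]\label{main}
Assume that $V$ satisfies CH, that $\kappa>\omega_1$ is regular, and that $G$
is $\Sk$-generic over $V$. In $V[G]$, let $K$ be the Stone space of
$\wp(\N)\cap V$. Then $C(K)$ is a Grothendieck space of density $\omega_1$, and
$\omega_1<\kappa\leq\cc$. The equality $\cc=\kappa$ holds precisely when
$\kappa^\omega=\kappa$ in $V$.
\end{teo}

The equality $\cc=\kappa$ is part of the statement in \cite{Brech}, so the
condition $\kappa^\omega=\kappa$ is tacit there. It is automatic if
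$\kappa<\aleph_\omega$ or if GCH holds in $V$, and it plays no role in the
assertions about $C(K)$.

\begin{proof}
The cardinal arithmetic is standard (see \cite[Theorems 1.11 and
1.14]{Baumgartner}): under CH, the forcing $\Sk$ preserves cardinals and forces
$\cc\geq\kappa$, with equality if $\kappa^\omega=\kappa$ in $V$. Conversely, if
$\cc=\kappa$, then $(\kappa^\omega)^V\leq\cc^\omega=\kappa$. Since cardinals
are preserved, $|\B|=\omega_1$, and this is both the weight of $K$ and the
density of $C(K)$.

Suppose that some weak$^*$ convergent sequence $(\mu_k)$ of Radon measures on
$K$ does not converge weakly. It is bounded, so after subtracting its limit and
rescaling we may assume that it is weak$^*$ null and that
$\Vert\mu_k\Vert\leq1$. The weak and weak$^*$ topologies agree on weakly
compact sets, so $\{\mu_k:k\in\N\}$ is not relatively weakly compact. By the
Dieudonn\'e--Grothendieck theorem there are $\varepsilon>0$, pairwise disjoint
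open sets $U_j$ and indices $k_j$ with
$|\mu_{k_j}(U_j)|>2\varepsilon$ for all $j$. For fixed $k$ we have
$\mu_k(U_j)\to0$. Hence $k_j\to\infty$, and $(\mu_{k_j})$ is still weak$^*$
null.

Since the measures are regular and $K$ is zero-dimensional, there are clopen
sets $A_j\subseteq U_j$ with $|\mu_{k_j}(A_j)|>2\varepsilon$. Identify the
clopen subsets of $K$ with the elements of $\B$. Proposition \ref{key} gives a
clopen set $a$ with $|\mu_{k_j}(a)|>\varepsilon$ for infinitely many $j$. This
is impossible, because $\chi_a\in C(K)$ and $(\mu_{k_j})$ is weak$^*$ null.
\end{proof}

\end{document}
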